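# Occupation Extremes of Critical Branching Random Walks on Arbitrary Finite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run a critical branching random walk on a finite weighted graph, and condition it to survive to generation $n$. Let $Z_n$ be the population size. Let $V_n$ and $W_n$ be the largest and smallest occupation numbers, each site being normalized by its stationary probability. We show that both extremes are governed by the cover time $t_{\rm cov}$ of a single random walk. If the offspring distribution has an exponential tail and $n$ exceeds a constant multiple of the maximal hitting time, then (1) $V_n-Z_n$ is of order $\sqrt{n\,t_{\rm cov}}+t_{\rm cov}$, and (2) $Z_n-W_n$ is of order $\min\{n,\sqrt{n\,t_{\rm cov}}\}$. The constants do not depend on the graph. We also show that (3) a generation can occupy every site long before time $t_{\rm cov}$.

*AMS subject classifications:* 60J80, 60J10, 60G15.

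*Keywords:* critical branching random walk, occupation statistics, cover time, majorizing measures.

## 1. Introduction

Let $P$ be an irreducible Markov kernel on a finite set $\mathcal X$ with at least two points, reversible with respect to a probability measure $\pi$. To exclude periodicity, assume that $P(x,x)\ge h$ for all $x$, where $0<h\le 1/2$. The lazy simple random walk on a connected graph is the main example.

In the *branching random walk* driven by $P$, each particle is replaced at each step by a random number of children with law $\mathcal Q=\{Q_l\}$. Each child then makes an independent $P$-step. We assume that $\mathcal Q$ has mean $1$ and variance $\sigma^2\in(0,\infty)$, and we start from one particle at an arbitrary site $o$. Write $Z_n$ for the size of generation $n$ and $G_n=\{Z_n>0\}$. The theorems of Kolmogorov and Yaglom [2] state that

$$\mathbf P(G_n)\sim \frac{2}{\sigma^2n},\qquad \mathcal L(Z_n/n\mid G_n)\Longrightarrow\text{an exponential law}. \tag{1.1}$$

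How evenly are the survivors spread? On $\mathbb Z^d$, with exponential offspring tails, Lalley and Zheng [7] showed that the most crowded site holds of order $\log n$ particles if $d\ge3$, and at most of order $(\log n)^2$ if $d=2$. For $d=1$ the order is $\sqrt n$ [12]. Their results on site multiplicities and typical sites were later refined in [11] and [3]. These works rely on the local limit theorem and treat different dimensions separately.

We identify the feature of the underlying geometry that controls crowding, with no assumption of homogeneity, volume growth or bounded degree. Define

$$\begin{aligned}
U_n(x)&=\text{number of particles at $x$ in generation $n$},\\
L_n(x)&=U_n(x)/\pi(x),\\
V_n&=\max_xL_n(x),\qquad W_n=\min_xL_n(x).
\end{aligned}$$

The $\pi$-average of $L_n$ is $Z_n$, so $W_n\le Z_n\le V_n$. For the Markov chain $P$, let $t_{\rm hit}$ be the largest expected time to go from one site to another. Let $t_{\rm cov}$ be the expected time to visit all sites, from the worst starting point.

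Throughout, $c$, $C$ and the constants implicit in $\asymp$ depend only on $\mathcal Q$ and $h$.

**Theorem 1.** *Suppose that $\mathcal Q$ has a finite exponential moment. There is a constant $C$ such that, for every chain $P$, every starting site and every $n\ge Ct_{\rm hit}$,*

$$\mathbf E(V_n-Z_n\mid G_n)\asymp\sqrt{n\,t_{\rm cov}}+t_{\rm cov},\tag{1.2}$$

$$\mathbf E(Z_n-W_n\mid G_n)\asymp\min\{n,\sqrt{n\,t_{\rm cov}}\}.\tag{1.3}$$

For instance, on a regular or bounded-degree graph with $N$ vertices, the most crowded site holds of order $(n+t_{\rm cov})/N$ particles. At $n=\lceil Ct_{\rm hit}\rceil$, the classical cover time estimates [1] give the following orders.

| Graph | $t_{\rm cov}$ | $\max_xU_n(x)$ |
|---|---|---|
| Cycle | $N^2$ | $\sqrt n$ |
| Planar torus, binary tree | $N(\log N)^2$ | $(\log n)^2$ |
| Torus with $d\ge3$, hypercube, expander | $N\log N$ | $\log n$ |

The three orders that appear on lattices thus correspond to three orders of the cover time. Theorem 1 rests on the next two results.

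**Theorem 2.** *Suppose that $\mathcal Q$ has a finite exponential moment. For all $n\ge1$ and $y\ge1$,*

$$\mathbf P\Big(\max_x|L_n(x)-Z_n|>Cy\big(\sqrt{n\,t_{\rm cov}}+t_{\rm cov}\big)\,\Big|\,G_n\Big)\le Ce^{-y}.$$

Projecting $\mathbb Z^d$ onto a torus of side about $\sqrt n$ recovers the three lattice upper bounds quoted above.

**Theorem 3.** *Suppose only that $\sigma^2<\infty$. For each $\varepsilon>0$ there is $C_\varepsilon=C(\varepsilon,\mathcal Q,h)$ with the following property. If $\min\{n,t_{\rm cov}\}\ge C_\varepsilon t_{\rm hit}$, then with probability at least $1-\varepsilon$ given $G_n$,*

$$V_n-Z_n\ge \frac{\sqrt{n\,t_{\rm cov}}+t_{\rm cov}}{C_\varepsilon},\qquad Z_n-W_n\ge\frac{\min\{n,\sqrt{n\,t_{\rm cov}}\}}{C_\varepsilon}.$$

We claim no lower bound for $n$ below the scale $t_{\rm hit}$, and in particular none on infinite graphs.

**Corollary 4.** *Consider a sequence of chains and generations satisfying the hypotheses of Theorem 1, with $\mathcal Q$ and $h$ fixed. Then $V_n/Z_n\to1$ in probability given $G_n$ if and only if $n/t_{\rm cov}\to\infty$. The same holds for $W_n/Z_n$.*

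The closest precedent is the theorem of Ding, Lee and Peres [4]. They showed that $t_{\rm cov}$ is comparable to the squared expected maximum of a suitably normalized Gaussian free field. They also showed that it is comparable to the time the walk needs to make its local times roughly uniform. Corollary 4 is an analogue for branching populations, but the analogy does not extend to covering.

**Proposition 5.** *Consider the chain on $N$ sites that jumps to a uniformly chosen site with probability $1/N$ and otherwise stays put. It has $t_{\rm hit}=N^2$ and $t_{\rm cov}\sim N^2\log N$. For each $\varepsilon>0$ there is $K$ such that, for large $N$ and $n=\lceil KN^2\rceil$, generation $n$ occupies every site with probability at least $1-\varepsilon$ given $G_n$.*

The free field is visible in second moments, because the covariance of $L_n$ involves a Green function. The same observation links linear stochastic heat equations with local times [6]. Second moments do not determine maxima, however. When $n\ll t_{\rm cov}$, the maximum in (1.2) is much larger than the Gaussian prediction $\sqrt{n\,t_{\rm cov}}$. The proofs in [4], like those of Marcus and Rosen [9], pass from local times to Gaussian fields by an isomorphism theorem, and we know of no such identity for $L_n$.

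Our substitute is to hide a perturbation of the reproduction law near a random site. From [4] we borrow the idea of combining Talagrand's trees with Foster's network theorem. We compare a mixture of perturbed laws with the original law by a second moment computation, which is standard in hypothesis testing. Planted models have also been used, in a different way, to prove majorizing measure lower bounds [14, 10].

Section 2 collects preliminaries. Section 3 proves Theorem 2, Section 4 proves Theorem 3, and Section 5 derives the remaining statements.

**Notation.**

- $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$, and $\|\cdot\|_2$ is the associated norm. Thus $\langle L_n,f\rangle$ is the sum of $f$ over the particles of generation $n$.
- $\delta_x=\mathbf 1_x/\pi(x)$ and $e_x=\delta_x-1$, so that $L_n(x)-Z_n=\langle L_n,e_x\rangle$.
- $p_k(z,x)=P^k(z,x)/\pi(x)$.
- $\mathcal F_t$ is the history up to generation $t$. By reversibility, $\mathbf E(L_t\mid\mathcal F_{t-1})=PL_{t-1}$.

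## 2. Preliminaries

### 2.1. Spectral estimates

For the facts about reversible chains and networks used below, see [1, 8]. Let $\phi_j$ be the nonconstant members of an orthonormal eigenbasis of $P$, with eigenvalues $\lambda_j=1-\epsilon_j$. Since $\lambda_j\ge2h-1$,

$$|\lambda_j|\le1-h\epsilon_j\le e^{-h\epsilon_j}.\tag{2.1}$$

Put

$$R(x,z)=\sum_j\frac{(\phi_j(x)-\phi_j(z))^2}{\epsilon_j},\qquad g(x)=\sum_j\frac{\phi_j(x)^2}{\epsilon_j},\qquad H=\max_{x,z}R(x,z).$$

Then $R$ is the commute time, and also the effective resistance for the conductances $\pi(x)P(x,z)$. The number $g(x)$ is the mean hitting time of $x$ from $\pi$. Hence

$$t_{\rm hit}\le H\le2t_{\rm hit},\qquad H/4\le\max_xg(x)\le H,\qquad 1/\pi(x)\le R(x,z)\quad(z\ne x).$$

The spectral expansion and (2.1) give a constant $C_1\ge1$ with

$$|p_k(z,x)-1|\le \frac{C_1H}{k+1},\qquad\sum_{k\ge0}\|P^ke_x\|_2^2\asymp g(x).\tag{2.2}$$

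Together with the strong Markov property, they also give

$$\sum_{k\le n}p_k(z,x)\le\sum_{k\le n}p_k(x,x)\le n+CH.\tag{2.3}$$

**Lemma 6.** *If $n\ge4C_1H$, then $X=L_n(x)-Z_n$ satisfies*

$$|\mathbf EX|\le C_1H/n,\qquad c\,g(x)-CH^2/n\le\mathbf EX^2\le CH.$$

*Proof.* The mean is $p_n(o,x)-1$. The sum of a function $f$ over the children of a particle at $z$ has variance $P(f^2)(z)+(\sigma^2-1)(Pf(z))^2\asymp P(f^2)(z)$. Summing the variances of the martingale increments gives

$$\operatorname{Var}X\asymp\sum_{k=0}^{n-1}\big\langle p_{n-k}(o,\cdot),(P^ke_x)^2\big\rangle .$$

For $k\le n/2$ we have $1/2\le p_{n-k}\le3/2$. For $k>n/2$, both the $k$th term and $\|P^ke_x\|_2^2$ are at most $(C_1H/k)^2$. Now apply (2.2). ∎

### 2.2. Majorizing measures

For a pseudometric $d$ on $\mathcal X$, let

$$\gamma_\alpha(d)=\inf\max_x\sum_{i\ge0}2^{i/\alpha}\operatorname{diam}A_i(x).$$

The infimum is over refining sequences of partitions that start with $\{\mathcal X\}$ and have at most $2^{2^i}$ cells at stage $i$. Here $A_i(x)$ is the cell containing $x$. Set $M=\gamma_2(\sqrt R)$. From the definition, $M^2\ge H$ and $\gamma_1(R)\le M^2$. We use three published results.

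**Theorem A** ([4, Theorem 1.9]). *For every finite irreducible reversible chain, $t_{\rm cov}\asymp M^2$, with universal constants.*

**Theorem B** ([5, Theorem 3.5]). *Let $(X_x)_{x\in\mathcal X}$ take values in a normed space. Suppose that for two pseudometrics $d_1,d_2$ and all $y\ge0$,*

$$\mathbf P\big(\|X_x-X_z\|>\sqrt y\,d_2(x,z)+y\,d_1(x,z)\big)\le2e^{-y}.$$

*Then for each $x_0$ and $y\ge1$, with probability at least $1-e^{-y}$,*

$$\max_x\|X_x-X_{x_0}\|\le C\big(\gamma_2(d_2)+\gamma_1(d_1)+\sqrt y\operatorname{diam}_{d_2}\mathcal X+y\operatorname{diam}_{d_1}\mathcal X\big).$$

**Theorem C** (a case of [13, Theorem 2.3.16]). *Let $F_0\ge F_1\ge\cdots\ge0$ be increasing functions on the nonempty subsets of a metric space $(\mathcal X,d)$. Suppose that*

$$F_i\Big(\bigcup_lS_l\Big)\ge a2^{i/2}+\min_lF_{i+1}(S_l)$$

*whenever the sets $S_l$, $1\le l\le2^{2^{i+1}}$, lie in balls of radius $a/32$ whose centers are pairwise at least $a$ apart. Then $\gamma_2(d)\le C(F_0(\mathcal X)+\operatorname{diam}\mathcal X)$.*

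## 3. The Upper Bound: Proof of Theorem 2

### 3.1. Strategy

Start with $n$ particles at $o$. By (1.1), the probability that exactly one of their families survives to generation $n$ is at least $c$. On that event, generation $n$ has the conditional law in Theorem 2. It therefore suffices to prove the unconditional bound for the process started from $n$ particles, which we consider throughout this section.

We chain martingales whose variances depend on the occupation field itself. These variances are controlled by time averages of the field over the last $l$ generations, and we bound all those averages at once by a stopping argument.

For a sequence $f=(f_s)_{s\ge0}$ of functions on $\mathcal X$, let $\|f\|_\infty=\sup_{s,x}|f_s(x)|$ and

$$N_t(f)=\sum_{r=1}^t\langle L_r-PL_{r-1},f_{n-r}\rangle,\qquad 0\le t\le n.$$

**Lemma 7.** *Let $\tau\le n$ be a stopping time and $v$ a constant with $\sum_{r\le\tau}\langle PL_{r-1},f_{n-r}^2\rangle\le v$. Then*

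$$\mathbf P\Big(\max_{t\le\tau}|N_t(f)|>C(\sqrt{yv}+y\|f\|_\infty)\Big)\le2e^{-y}.$$

*Proof.* The generating function of $\mathcal Q$ satisfies $\Phi(1+a)\le1+a+Ca^2$ for small $|a|$. Thus, for $|\theta|\,\|f\|_\infty\le c$,

$$\Phi(Pe^{\theta f_s})\le\exp\{\theta Pf_s+C\theta^2P(f_s^2)\}.$$

It follows that $\exp\{\theta N_t(f)-C\theta^2\sum_{r\le t}\langle PL_{r-1},f_{n-r}^2\rangle\}$ is a supermartingale. Apply the maximal inequality and optimize over $\theta$. ∎

Fix $K>0$. Let $\tau_0$ be the first $t\le n$ such that, for some site $z$ and integer $l\ge1$,

$$\sum_{0\le r\le t,\ r>n-l}L_r(z)>Kl.\tag{3.1}$$

Set $\tau_0=\infty$ if there is no such $t$, and let $\tau=\tau_0\wedge n$. For dyadic $d=1,2,4,\dots$ put $I_d=\{s:d\le s+1<2d\}$, and define the norm

$$\|f\|_*^2=\sum_dd\,\Big\|\max_{s\in I_d}|f_s|\Big\|_2^2 .$$

The sum of $L_{r-1}$ over those $r\le\tau$ with $n-r\in I_d$ is at most $2Kd$ at every site. So Lemma 7 applies with $v=2K\|f\|_*^2$.

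**Lemma 8.** *Suppose that a family $(f^x)_{x\in\mathcal X}$ satisfies*

$$\|f^x-f^z\|_*\le C\sqrt{R(x,z)},\qquad\|f^x-f^z\|_\infty\le CR(x,z),\tag{3.2}$$

*and that $\|f^x\|_*\le\Delta_2$ and $\|f^x\|_\infty\le\Delta_1$. For $y\ge1$, with probability at least $1-3e^{-y}$,*

$$\max_x\max_{t\le\tau}|N_t(f^x)|\le C\big(\sqrt KM+M^2+\sqrt{yK}\,\Delta_2+y\Delta_1\big).$$

*Proof.* Apply Theorem B to the stopped paths in the supremum norm, with $d_2=C\sqrt K\|f^x-f^z\|_*$ and $d_1=C\|f^x-f^z\|_\infty$. Bound the path at the base point by Lemma 7. ∎

### 3.2. Test functions

For dyadic $k\ge2$, write $\theta=1-1/k$ and set

$$f^x_s=P^se_x,\qquad F^{k,x}_s=\frac1k\sum_{i=0}^s\theta^iP^{s-i}e_x,\qquad D^{k,x}_s=F^{k,x}_s-f^x_s\mathbf 1_{\{s+1\ge k\}}.$$

The family $F^{k,x}$ corresponds to averaging over about $k$ generations. Subtracting $f^x$ removes the part common to all shorter time scales, so that the remainders can be controlled for all $k$ together. Let

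$$\sigma_k^2=\max_x\sum_j\frac{k\,\phi_j(x)^2}{(1+k\epsilon_j)^2}\le H.$$

**Lemma 9.** *The families $(f^x)$ and $(D^{k,x})$ satisfy (3.2). Moreover,*

$$\|f^x\|_*\le C\sqrt H,\quad\|f^x\|_\infty\le H,\quad\|D^{k,x}\|_*\le C\sigma_k,\quad\|D^{k,x}\|_\infty\le CH/\sqrt k,$$

*and there is a constant $C_2$ with $\sum_k\exp(-C_2M^2/\sigma_k^2)\le1$.*

*Proof.* **Supremum norms.** The operator $P$ contracts the supremum norm, $\|e_x-e_z\|_\infty\le R(x,z)$, and $\|e_x\|_\infty\le H$. The bound on $\|D^{k,x}\|_\infty$ follows from (2.2) and the Cauchy–Schwarz inequality.

**The norm $\|\cdot\|_*$.** For a scalar sequence $F$, let

$$[F]_d=\max_{s\in I_d}|F(s)|+d\max_{s,s+1\in I_d}|F(s+1)-F(s)|.$$

Bound the maximum over a block by its first term plus the sum of the absolute increments. If $f_s=\sum_jc_jF_j(s)\phi_j$, this gives

$$\|f\|_*^2\le4\sum_jc_j^2\sum_dd\,[F_j]_d^2.\tag{3.3}$$

Fix an eigenvalue $\lambda=1-\epsilon$. By (2.1),

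$$[\lambda^s]_d\le C/(1+d\epsilon).\tag{3.4}$$

Since $\sum_dd(1+d\epsilon)^{-2}\le C/\epsilon$, the assertions about $f^x$ follow.

Next let $F(s)=k^{-1}\sum_{i\le s}\theta^i\lambda^{s-i}$ and $D(s)=F(s)-\lambda^s\mathbf 1_{\{s+1\ge k\}}$. The indicator is constant on each block. We claim that

$$[D]_d\le\frac{C}{(1+k\epsilon)(1+d/k)}.\tag{3.5}$$

Suppose first that $k\epsilon\ge1/2$. Then (2.1) gives $|F(s)|\le C(k\epsilon)^{-1}e^{-hs/(4k)}$. Together with the identity $F(s+1)-F(s)=(\lambda^{s+1}-F(s))/k$, this proves (3.5) for $F$. The subtracted term is handled by (3.4).

Suppose now that $k\epsilon<1/2$. For $d<k$, the same identity and $|F|\le1$ give $[D]_d\le3$. For $d\ge k$ and $s\in I_d$,

$$D(s)=\frac{(k-1)\epsilon\lambda^s-\theta^{s+1}}{1-k\epsilon}.$$

Applying (3.4) to both $\lambda$ and $\theta$ gives $[D]_d\le Ck/d$. This proves (3.5).

Consequently $\sum_dd[D]_d^2\le Ck(1+k\epsilon)^{-2}\le C/\epsilon$, and (3.3) gives the assertions about $D^{k,x}$.

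**The sum over $k$.** With independent standard normal variables $\xi_{jk}$, put

$$\eta_k=\sum_j\frac{\sqrt k}{1+k\epsilon_j}\,\xi_{jk}\phi_j.$$

The Gaussian field $\sum_k\eta_k$ has variances at most $CH$ and increment variances at most $CR$. By Theorem B, its expected supremum norm is at most $CM$. Lévy's inequality for independent symmetric vectors gives $\mathbf P(\sup_k\|\eta_k\|_\infty>C'M)\le1/2$ for some $C'\ge1$. By independence, $\sum_k\mathbf P(\sigma_k|\xi|>C'M)\le\log2$, where $\xi$ is standard normal. Finally, $\mathbf P(|\xi|>a)\ge e^{-2a^2}$ for $a\ge1$. ∎

### 3.3. Proof of Theorem 2

Take $K=C_3y(n+M^2)$, with $C_3$ large. Apply Lemma 8 to $(f^x)$ at level $y$, and to $(D^{k,x})$ at level

$$y_k=y+\min\{C_2M^2/\sigma_k^2,\sqrt k\}.$$

By Lemma 9, $\sum_ke^{-y_k}\le Ce^{-y}$. Also $\sqrt{y_k}\,\sigma_k\le C\sqrt yM$ and $y_kH/\sqrt k\le2yH$. Hence, outside an event of probability $Ce^{-y}$, we have for all $x$, $k$ and $t\le\tau$

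$$|N_t(f^x)|+|N_t(F^{k,x})|\le C\big(\sqrt{yK}\,M+yM^2\big).\tag{3.6}$$

Here we used $N_t(F^{k,x})=N_t(D^{k,x})+N_{t\wedge(n-k+1)^+}(f^x)$. The constant in (3.6) does not depend on $C_3$.

Let $Z^*=\max_{t\le n}Z_t$. Lemma 7 with $f\equiv1$, stopped when $Z_t$ first exceeds $K/32$, shows that $Z^*\le K/32$ with probability at least $1-2e^{-y}$.

Suppose that both good events hold and yet $\tau_0\le n$. Take $z$ and $l$ as in (3.1), choose a dyadic $k\in[2l,4l)$, and put

$$S=\frac1k\sum_{i=0}^n\theta^iL_{n-i}(z).$$

Since $\theta^i\ge1/2$ for $i<l$, we have $\mathbf E(S\mid\mathcal F_\tau)>K/8$. On the other hand, the martingale decomposition and $\delta_z=e_z+1$ give

$$\mathbf E(S\mid\mathcal F_\tau)\le\mathbf ES+N_\tau(F^{k,z})+Z^*.$$

In $\mathbf ES=(n/k)\sum_i\theta^ip_{n-i}(o,z)$, use (2.2) for $i\le n/2$. For $i>n/2$, use $\theta^i/k\le1/n$ and (2.3). This gives $\mathbf ES\le C(n+H)$. For large $C_3$ the right side of the last display is therefore below $K/8$, a contradiction.

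Thus $\tau=n$ on the good events, and

$$|L_n(x)-Z_n|\le n|p_n(o,x)-1|+|N_n(f^x)|\le Cy(\sqrt nM+M^2).$$

Theorem A completes the proof. ∎

## 4. The Lower Bounds: Proof of Theorem 3

Fix $\varepsilon\in(0,1/2)$. In this section, $o(1)$ denotes a quantity that tends to zero with $H/\min\{n,M^2\}$, uniformly over chains, for fixed $\varepsilon$.

### 4.1. Strategy

We perturb reproduction during the last $O(H)$ generations so as to create a peak, or a trough, at a target site. The target is random, and is chosen so that the averaged perturbed law is close to the original one. The original process must then have such a peak or trough somewhere.

**Broods.** Choose $l_0\ge2$ with $Q_{l_0}>0$, and an even $m$ with $b:=l_0^m\ge16/Q_0$. The *brood* of a particle is the configuration of its descendants $m$ generations later. For a parent at $z$, denote its law by $\beta_z$. The mean kernel $\bar P=P^m$ is positive semidefinite, and by (2.1) its resistance metric satisfies $R/m\le\bar R\le R/h$.

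Let $\nu_z$ be the following brood law. The genealogy is the full $l_0$-ary tree of height $m$. With probability $1/2$ nobody moves, and otherwise all steps are independent $P$-steps. Then $\nu_z\le C\beta_z$, and $\nu_z$ has mean kernel $b(I+\bar P)/2$. Under either $\beta_z$ or $\nu_z$, sums over the brood satisfy

$$\mathbf E\Big(\sum f\Big)^2\le C\,\mathbf E\sum f^2.\tag{4.1}$$

This follows from Cauchy–Schwarz and the independence of steps and genealogy.

**The time window.** Let $T=\lceil2C_1H\rceil$. Say that generation $n-ms$ has *age* $s$, and write $\ell_s=L_{n-ms}$. By (1.1), there is $\delta=\delta(\varepsilon)>0$ such that, once $H/n$ is small, the event $\mathcal A=\{Z_{n-2mT}\ge\delta n\}$ satisfies

$$\mathbf P(G_n\setminus\mathcal A)\le\varepsilon\mathbf P(G_n),\qquad \tfrac12\mathbf P(G_n)\le\mathbf P(\mathcal A)\le2\mathbf P(G_n).$$

It therefore suffices to prove the lower bounds under $\mathbf P^0=\mathbf P(\cdot\mid\mathcal A)$, with failure probability $C\varepsilon+o(1)$. Put

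$$k_0=\tfrac12\sqrt{\delta n}.$$

**Controls.** A *control* is a nonnegative function $u_s(z)$ on $\{1,\dots,T\}\times\mathcal X$. Its *potential* $\mathcal Hu$ vanishes at ages $s\ge T$ and satisfies

$$(\mathcal Hu)_{s-1}=u_s+\bar P(\mathcal Hu)_s,\qquad1\le s\le T.\tag{4.2}$$

A *rule* is a function $\varphi(u,\ell)\ge0$, nondecreasing in $u$, with $\ell\varphi(u,\ell)^2\le4u^2$. Given a control and a rule, put $\kappa_s(z)=\varphi(u_s(z),\ell_s(z))$, where $\ell_s$ now refers to the perturbed population.

To define the perturbed law $\mathbf P^u$, follow $\mathbf P^0$ until age $T$. Each particle of age $s\in[1,T]$ at $z$ then draws an *ordinary* brood from $\beta_z$, which is modified in one of two ways.

- **Upward perturbation** (for rules with $\varphi\le4$). If the ordinary brood is empty, then with probability $2\kappa_s(z)/(b\beta_z(\emptyset))$ it is replaced by an *extra* brood with law $\nu_z$. The extra children have conditional mean density $(I+\bar P)(\kappa_s\ell_s)$.
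- **Downward perturbation** (for rules with $\varphi\le1/2$). The brood is deleted with probability $\kappa_s(z)$. The deleted children have conditional mean density $\bar P(\kappa_s\ell_s)$.

In both cases the empty brood keeps probability at least $Q_0/2$, and every other brood keeps at least half its probability. Since $\nu_z\le C\beta_z$, the brood laws for two values $\kappa,\kappa'$ satisfy

$$\chi^2(\beta_z^{\kappa'}\mid\beta_z^{\kappa})\le C(\kappa'-\kappa)^2.\tag{4.3}$$

Both constructions contain a copy $\ell^\circ$ of the unperturbed process. In the upward case it consists of the particles descended through ordinary broods only. In the downward case we obtain it by keeping the deleted particles as ghosts that reproduce normally. Let $X^\circ(x)=\ell_0^\circ(x)-\langle\ell_0^\circ,1\rangle$. By Lemma 6,

$$\mathbf E^uX^\circ(x)^2\le CH/\mathbf P(\mathcal A)\le CnH.\tag{4.4}$$

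### 4.2. Controls that cannot be detected

**Proposition 10.** *There is $c_0>0$ such that the following holds once $H/M^2$ is small enough, depending on $\varepsilon$. For every $A\in(0,c_0M]$ there is a probability measure $\mu$ on finitely many pairs $(x,u)$, each consisting of a site and a control, such that*

(a) *$(\mathcal Hu)_0(x)\ge A$, and $\mathcal Hu\le8A$ everywhere;*

(b) *$u_{s+1}\ge u_s/2$ for $1\le s<T$, $\ u_T\le\sqrt H$, and $\sum_s\langle u_s,1\rangle\le\sqrt H$;*

(c) *$\|\mathbf P^0-\int\mathbf P^u\,d\mu\|_{TV}\le\varepsilon$, for every rule and either kind of perturbation.*

*Proof.* **Step 1: a tree.** Distances refer to the metric $\sqrt{\bar R}$. Consider finite rooted trees with the following data.

- Each internal node $v$ has an index $i_v\ge1$, a scale $a_v>0$, and $N_v=2^{2^{i_v}}$ children. Indices strictly increase along branches.
- Each child $w$ of $v$ has a center $x_w\in\mathcal X$. The centers of the children of $v$ are pairwise at least $a_v$ apart.
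- Each leaf has a target in $\mathcal X$. Every target at or below a child $w$ of $v$ is within $a_v/32$ of $x_w$.

The *size* of a tree is the minimum over branches of $\sum_va_v2^{i_v/2}$. Let $F_i(S)$ be the supremum of the sizes of trees whose targets lie in $S$ and whose indices exceed $i$. Joining trees at a new root verifies the hypothesis of Theorem C. So there is a tree of size at least $cM-C\sqrt H$.

Fix a large $i_0=i_0(\varepsilon)$. Passing to a subtree in which all indices are at least $i_0$ loses at most $C2^{i_0/2}\sqrt H$ in size. When $H/M^2$ is small, we thus obtain such a tree of size $\Sigma\ge cM$. Choose $\alpha_v\in[0,a_v2^{i_v/2}]$ with sum exactly $\Sigma$ along every branch, by truncating the partial sums at $\Sigma$.

**Step 2: disjoint neighborhoods of siblings.** Fix an internal node $v$, and write $N=N_v$ and $a=a_v$. Let $\mathcal E(f)=\langle f,(I-\bar P)f\rangle$. For a child $w$, let $\omega_w(z)$ be the probability that the $\bar P$-chain from $z$ hits $x_w$ before the other sibling centers. The sets $B_w=\{\omega_w>1/2\}$ are disjoint.

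Reduce the network to the $N$ centers. This preserves their resistances, and the reduced conductances $c_{ww'}$ satisfy $\mathcal E(\omega_w)=\sum_{w'\ne w}c_{ww'}$. Foster's theorem states that

$$\sum_{\{w,w'\}}c_{ww'}\bar R(x_w,x_{w'})=N-1.$$

Hence $\sum_w\mathcal E(\omega_w)\le2N/a^2$. At least $N/2$ children therefore satisfy both $\mathcal E(\omega_w)\le8/a^2$ and $\pi(B_w)\le4/N$. Retain only these children, at every node.

**Step 3: a control for one child.** Fix a retained child $w$, and write $B=B_w$ and $x=x_w$. Let $P_B=\mathbf 1_B\bar P\mathbf 1_B$, which is positive semidefinite. Let $\mathsf G=\langle\delta_x,(I-P_B)^{-1}\delta_x\rangle$ be the resistance from $x$ to $B^c$. Testing Dirichlet's principle with $(2\omega_w-1)^+$ gives $\mathsf G\ge a^2/32$. Also $(I-P_B)^{-1}\delta_x\le\mathsf G$ everywhere.

Put $q_s=P_B^{s-1}\delta_x/\mathsf G$. The mean exit time from $B$ is at most $\pi(B)\max\bar R\le CH/N$. It follows that

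$$\sum_s\|q_s\|_2^2\le\frac{32}{a^2},\qquad\sum_s\langle q_s,1\rangle\le\frac4N,\qquad q_s\le P_B^{s-1}\mathbf 1_B\le\frac{CH}{Ns}.\tag{4.5}$$

Let $f=(I-P_B^2)^{-1}\delta_x/\mathsf G$, so that $0\le f\le1$. Spectral calculus gives $f(x)\ge1/2$ and $\mathcal E(f)\le1/\mathsf G$. For any target $z$ at or below $w$,

$$|f(z)-f(x)|^2\le\bar R(x,z)\,\mathcal E(f)\le1/32.$$

Define $\psi_T=0$ and $\psi_{s-1}=q_s+P_B\psi_s$. Then $\psi_s\le P_B^sf\le1$, and $\psi_0=f-P_B^{2T}f\ge f-C/N$. For large $i_0$ we get $\psi_0\ge1/4$ at all these targets.

We now trim $q$, working down from $s=T$:

$$q'_s=\min\{q_s,\,1-\bar P(\mathcal Hq')_s\}.$$

By (4.2) and induction, $q'\ge0$ and $\psi\le\mathcal Hq'\le1$. Finally smooth in time:

$$q^w_s=\sum_{j=1}^s2^{-(s-j)}q'_j,\qquad1\le s\le T.$$

This control is supported in $B_w$ and satisfies $q^w_{s+1}\ge q^w_s/2$. Its potential is at most $2$ everywhere, and at least $1/4$ at age $0$ at the targets at or below $w$. By (4.5),

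$$\Big(\sum_s\|q^w_s\|_2^2\Big)^{1/2}\le\frac Ca,\qquad\sum_s\langle q^w_s,1\rangle+\|q^w_T\|_\infty\le\frac CN.\tag{4.6}$$

**Step 4: summing along branches.** Let $\eta=4A/\Sigma$, which is small if $c_0$ is small. Set $u^{\rm root}=0$, and for a retained child $w$ of $v$ set

$$u^w=u^v+\eta\alpha_vq^w.$$

Descend from the root by choosing retained children uniformly. Let $\mu$ be the law of the target and control at the leaf reached. Then (a) holds. Property (b) follows from (4.6), because $a_v\le C\sqrt H$ and $\sum_{i\ge i_0}2^{i/2}2^{-2^i}$ is small.

For (c), fix $v$ and let $\Lambda_w=d\mathbf P^{u^w}/d\mathbf P^{u^v}$ be the likelihood ratio of the sequence of broods. It is a product over particles, and only particles in $B_w$ contribute. Sibling sets are disjoint, so conditioning successively on generations gives

$$\mathbf E^{u^v}\Lambda_w\Lambda_{w'}=1\qquad(w\ne w').$$

Since indices strictly increase, (4.6) gives $\sum_s\|u^w_s\|_2^2\le C\eta^22^{i_v}$. There are $\pi(z)\ell_s(z)$ particles at $z$, and $u^v\le u^w$. Thus (4.3) and the defining properties of a rule give

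$$\mathbf E^{u^v}\Lambda_w^2\le\exp\Big\{C\sum_s\|u_s^w\|_2^2\Big\}\le N_v^{1/2},$$

provided $c_0$ is small. The average of the $\Lambda_w$ over retained children therefore has variance at most $2N_v^{-1/2}$. So $\mathbf P^{u^v}$ is within $N_v^{-1/4}$ in total variation of the average of the laws $\mathbf P^{u^w}$. Along any branch these errors sum to at most $\sum_{i\ge i_0}2^{-2^i/4}\le\varepsilon$. ∎

### 4.3. Fluctuations of subpopulations

Under an upward perturbation, the mean density can vary by an unbounded factor. We need a variance bound in terms of the mean at the point being examined. Write $\bar p_k=p_{mk}$.

**Lemma 11.** *Let $w_0,\dots,w_{2T}$ be nonnegative functions with $w_s\ge\bar Pw_{s+1}$. Then*

$$\sum_{k=0}^{2T-s}\langle w_{s+k},\bar p_k(z,\cdot)^2\rangle\le CH\,w_s(z).$$

*Proof.* Let $(S_k)$ be the $\bar P$-chain from $z$. For $y>0$, let $\zeta$ be the first $k\le2T-s$ with $w_{s+k}(S_k)>y$, and let $\zeta=\infty$ if there is none. Since $w_{s+k}(S_k)$ is a supermartingale, $\mathbf P(\zeta<\infty)\le\min\{1,w_s(z)/y\}$. Whenever $w_{s+k}(x)>y$, the strong Markov property gives

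$$\bar p_k(z,x)=\mathbf E\big[\bar p_{k-\zeta}(S_\zeta,x);\ \zeta\le k\big].$$

By (2.2), $\sum_{k\le2T}\|\bar p_k(z',\cdot)\|_2^2\le CH$ for every $z'$. Minkowski's inequality therefore yields

$$\sum_k\big\langle\mathbf 1_{\{w_{s+k}>y\}},\bar p_k(z,\cdot)^2\big\rangle\le CH\min\{1,w_s(z)/y\}^2.$$

Integrate over $y$. ∎

Apply this with $w_s=\bar P^{2T-s}\ell_{2T}$, conditionally on $\ell_{2T}$. For $s\le T$, (2.2) gives $w_s\ge\delta n/2\ge k_0^2$. By (4.1) and Lemma 11, the conditional variance of $\ell^\circ_s(z)$ is at most $CHw_s(z)$. Hence

$$\mathbf E^u\big(1-\ell_s^\circ(z)/k_0^2\big)^+\le C\sqrt H/k_0=o(1),\qquad s\le T.\tag{4.7}$$

Now mark some of the extra broods, or in the downward case some of the deleted broods. The marking is independent, with probabilities that depend on the past. Marks are inherited through ordinary broods. Let $Y_s$ be the density of marked particles at age $s$.

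The newly marked children of age $s-1$ have conditional mean density $\Gamma\iota_s$, where $\Gamma=I+\bar P$ in the upward case and $\Gamma=\bar P$ in the downward case. Any adapted intensity with $0\le\iota_s\le\kappa_s\ell_s$ can be arranged.

**Lemma 12.** *Suppose that $\iota\le v$ and $\mathbf E^u\iota\ge(1-D)v$ for a deterministic control $v$ and a constant $D$. Put $w=\Gamma\mathcal Hv$. Then $\mathbf E^uY\le w$, and wherever $w>0$,*

$$\mathbf E^u\big(1-Y_s(z)/w_s(z)\big)^+\le D+C\sqrt{H/w_s(z)}.$$

*Proof.* Write $Y_{s-1}=\bar PY_s+\Gamma\iota_s+\xi_{s-1}$, where the $\xi_s$ are martingale differences. Then

$$Y_s=\Gamma(\mathcal H\iota)_s+\sum_{k\ge0}\bar P^k\xi_{s+k}.$$

The first term is at most $w_s$ and has mean at least $(1-D)w_s$. In particular $\mathbf E^uY\le w$. By (4.1), $\mathbf E^u\langle\xi_s,f\rangle^2\le C\langle w_s,f^2\rangle$. Since $w_s\ge\bar Pw_{s+1}$, Lemma 11 bounds the second moment of the second term at $z$ by $CHw_s(z)$. ∎

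### 4.4. The maximum

Take $A=c_0M$ and $k_j=2^jk_0$. Let $J$ be the largest $j\ge0$ with $k_j\le A/16$, and let $J=0$ if there is none. Then $k_J\ge\max\{k_0,A/32\}$. Use the upward perturbation with the rule

$$\varphi(u,\ell)=\min\Big\{\frac{2u\sqrt{\ell\wedge k_J^2}}{\ell},\,4\Big\}.$$

Fix $(x,u)$ in the support of $\mu$. We follow the density as it climbs through the levels $k_j^2$. Let $\Omega_0=\{1,\dots,T\}\times\mathcal X$, and for $j\ge1$ define

$$u^{(j)}=(u\wedge k_j)\mathbf 1_{\Omega_{j-1}},\qquad\Omega_j=\{(s,z)\in\Omega_0:\ \Gamma(\mathcal Hu^{(j)})_s(z)\ge k_j\}.$$

These sets are deterministic.

**Lemma 13.** $(\mathcal Hu^{(J+1)})_0(x)\ge A/256$.

*Proof.* We first show by induction that $\{u\ge2k_j\}\subset\Omega_j$. This is trivial for $j=0$. Suppose that $j\ge1$ and $u_s(z)\ge2k_j$. Since $u_T\le\sqrt H<k_0$, we have $s<T$. Hence $u_{s+1}(z)\ge k_j=2k_{j-1}$. The induction hypothesis gives $u^{(j)}_{s+1}(z)=k_j$, and (4.2) gives $(s,z)\in\Omega_j$.

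Next let $v=u^{(j)}\mathbf 1_{\Omega_j^c}$. At a point where $v_s(z)>0$, both $v_s(z)$ and $\bar P(\mathcal Hv)_s(z)$ are at most $k_j$. At any other point, $(\mathcal Hv)_{s-1}(z)\le\max(\mathcal Hv)_s$. Therefore $\mathcal Hv\le2k_j$.

On $\Omega_{j-1}\setminus\Omega_j$, the first paragraph gives $u\le2u^{(j)}$. It follows that

$$\mathcal H(u\mathbf 1_{\Omega_J^c})\le\sum_{j=1}^J4k_j\le A/2,$$

the sum being empty if $J=0$. By Proposition 10(a), the potential of $u\mathbf 1_{\Omega_J}$ at $(0,x)$ is at least $A/2$. Finally $u\le8A\le128k_{J+1}$, so $u^{(J+1)}\ge u\mathbf 1_{\Omega_J}/128$. ∎

Define

$$D_j=\max_{(s,z)\in\Omega_j}\mathbf E^u\big(1-\ell_s(z)/k_j^2\big)^+.$$

Since $\ell\ge\ell^\circ$, (4.7) gives $D_0=o(1)$. For each $1\le j\le J+1$ separately, mark extra broods with intensity

$$\iota=k_ju^{(j)}\min\{1,\ell/k_{j-1}^2\}.$$

This is allowed, because $\iota\le2u\sqrt{\ell\wedge k_{j-1}^2}$ and $\iota\le4\ell$. Lemma 12 applies with $v=k_ju^{(j)}$ and $D=D_{j-1}$. On $\Omega_j$ we have $w\ge k_j^2$, and always $\ell\ge Y$. Therefore

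$$D_j\le D_{j-1}+C\sqrt H/k_j.$$

The errors form a geometric series, so $D_J=o(1)$ however large $J$ is.

For the last marking, $j=J+1$, Lemma 13 gives $w_0(x)\ge k_JA/128$. Since $H=o(k_JA)$, Lemma 12 shows that

$$Y_0(x)\ge k_JA/256$$

with probability $1-o(1)$.

Let $Z'$ be the number of particles of age $0$ outside the unperturbed population. Attribute each of them to the last extra brood in its ancestry. Ordinary broods have mean size one, so Proposition 10(b) gives

$$\mathbf E^uZ'=2\sum_s\mathbf E^u\langle\kappa_s\ell_s,1\rangle\le4k_J\sqrt H=o(k_JA).$$

By (4.4), $X^\circ(x)$ is also $o(k_JA)$ in probability. Thus, with $\mathbf P^u$-probability $1-o(1)$,

$$V_n-Z_n\ge X^\circ(x)+Y_0(x)-Z'\ge k_JA/512.$$

The event $\{V_n-Z_n\ge k_JA/512\}$ does not refer to $(x,u)$. By Proposition 10(c), its $\mathbf P^0$-probability is at least $1-\varepsilon-o(1)$. Since $k_JA\ge c_\varepsilon(\sqrt nM+M^2)$, Theorem A gives the first assertion of Theorem 3.

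### 4.5. The minimum

Take $A=\min\{c_0M,\varepsilon k_0/8\}$, so that $\sqrt H=o(A)$. Use the downward perturbation with

$$\varphi(u,\ell)=\min\Big\{\frac{u\,(\ell\wedge k_0^2)}{k_0\ell},\,\frac12\Big\}.$$

For $(x,u)$ in the support of $\mu$ we have $u\le8A\le\varepsilon k_0$, so the cutoff at $1/2$ is never reached. Mark all deleted broods. Then

$$\ell=\ell^\circ-Y,\qquad\iota=k_0u\min\{1,\ell/k_0^2\}.$$

With $v=k_0u$, we have $\mathbf E^uY\le w=k_0\bar P\mathcal Hu\le\varepsilon k_0^2$. By (4.7), Lemma 12 therefore applies with $D=\varepsilon+o(1)$. Also $w_0(x)\ge h^mk_0A$. Hence $Y_0(x)\ge h^mk_0A/2$ with probability at least $1-2\varepsilon-o(1)$.

The number $Z'$ of ghosts at age $0$ has mean at most $k_0\sqrt H=o(k_0A)$. Using (4.4) again, we obtain

$$Z_n-W_n\ge-X^\circ(x)+Y_0(x)-Z'\ge h^mk_0A/4$$

with $\mathbf P^u$-probability at least $1-2\varepsilon-o(1)$. Proposition 10(c) transfers this bound to $\mathbf P^0$. Since $k_0A\ge c_\varepsilon\min\{n,\sqrt nM\}$, Theorem 3 is proved. ∎

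## 5. Proofs of Theorem 1, Corollary 4 and Proposition 5

*Proof of Theorem 1.* The upper bounds follow from Theorem 2 and from $\mathbf E(Z_n\mid G_n)\le Cn$. If $t_{\rm cov}\ge C_{1/2}\,t_{\rm hit}$, the lower bounds follow from Theorem 3 with $\varepsilon=1/2$.

Otherwise $t_{\rm cov}\asymp H$. Choose $x$ with $g(x)\ge H/4$, and let $X=L_n(x)-Z_n$. For large $n/H$, Lemma 6 gives $\mathbf EX^2\ge cH$. Theorem 2 and (1.1) give $\mathbf EX^4\le CnH^2$. By Hölder's inequality,

$$\mathbf E|X|\ge\frac{(\mathbf EX^2)^{3/2}}{(\mathbf EX^4)^{1/2}}\ge c\sqrt{H/n}.$$

Since $|\mathbf EX|\le C_1H/n$, both $\mathbf EX^+$ and $\mathbf EX^-$ are at least $c\sqrt{H/n}$ when $n/H$ is large. Now $V_n-Z_n\ge X^+$ and $Z_n-W_n\ge X^-$, and $X$ vanishes off $G_n$. Dividing by $\mathbf P(G_n)$ gives the required lower bound $c\sqrt{nH}$ in both cases. ∎

*Proof of Corollary 4.* If $n/t_{\rm cov}\to\infty$, use Theorem 2 and (1.1). Conversely, suppose that $n/t_{\rm cov}$ is bounded along a subsequence. The right sides of (1.2) and (1.3) are then at least a constant times $n$. By Theorem 2 and $\mathbf E(Z_n^2\mid G_n)\le Cn^2$, the conditional second moments of $V_n-Z_n$ and $Z_n-W_n$ are comparable to their squared means. The Paley–Zygmund inequality shows that each exceeds a constant times $n$ with probability bounded below. Since $Z_n/n$ is tight given $G_n$, neither ratio tends to $1$. ∎

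*Proof of Proposition 5.* The values of $t_{\rm hit}$ and $t_{\rm cov}$ follow from the coupon collector problem. By (1.1), it suffices to prove that all sites are occupied with probability tending to $1$, given $Z_{n-N}=\rho\ge\delta n$, where $\delta=\delta(\varepsilon)$.

Call a jump in the last $N$ generations *final* if some line of descent leads from it to generation $n$ with no further jump. Given the genealogy and the edges on which jumps occur, the destinations of the final jumps are independent and uniform. Each of them is occupied in generation $n$.

Let $F$ be the number of final jumps in one of the $\rho$ independent families. A particle born $s<N$ generations before the end has descendants in generation $n$ with probability $\mathbf P(G_s)$. A given line to one of them has no jump with probability at least $1/4$. Hence

$$\mathbf EF\ge\frac1{4N}\sum_{s<N}\mathbf P(G_s)\ge\frac{c\log N}N.$$

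Let $A_s$ be the number of members of the family in generation $n-s$ that have descendants in generation $n$. Then

$$\mathbf EA_s^2\le\mathbf P(G_s)+\mathbf P(G_s)^2(1+\sigma^2N)\le CN/(s+1)^2.$$

Given the genealogy, $F$ is bounded by a binomial variable with parameters $\sum_{s<N}A_s$ and $1/N$. Minkowski's inequality therefore gives $\mathbf EF^2\le C(\log N)^2/N$.

By Chebyshev's inequality, the total number of final jumps is at least $c\delta KN\log N$ with probability $1-O(N/\rho)$. For large $K$ this exceeds $2N\log N$. That many uniform destinations cover all $N$ sites with probability at least $1-1/N$. ∎
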